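\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\WO}{\textsf{W[1]}}
\newcommand{\XL}{\textsf{XL}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\PTS}{$\Pi$-\textsc{Token Sliding}}
\newcommand{\PTJ}{$\Pi$-\textsc{Token Jumping}}
\newcommand{\D}{\mathcal{D}}

\title{Token sliding and jumping beyond independent sets: a trichotomy on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Token sliding and jumping beyond independent sets}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the \PTS{} and \PTJ{} problems we are given a graph and two sets of $k$ vertices, each inducing a subgraph with property $\Pi$. The task is to transform one set into the other by sliding, respectively jumping, one token at a time without ever losing the property. We study which properties make these problems fixed-parameter tractable in $k$ on sparse graphs. We give a complete answer for the decidable hereditary properties that are determined by the blocks of a graph and allow at least one edge. If $\Pi$ is closed under inverse homomorphisms, as $c$-colorability is, then both problems are tractable on biclique-free graphs. If $\Pi$ is closed under subgraphs but not under inverse homomorphisms, as acyclicity and planarity are, then jumping is tractable on biclique-free graphs and sliding is \XL-complete on graphs of bounded pathwidth. In all other cases, such as chordality and perfection, both problems are \XL-complete on graphs of bounded pathwidth. In contrast, on $K_{3,\ell}$-free graphs both problems are tractable for every such property. This extends the known algorithms for independent sets on planar graphs and on graphs of girth five to all decidable hereditary properties determined by blocks.
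\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one feasible solution can be turned into another by small changes that preserve feasibility. When solutions are sets of $k$ vertices, it is convenient to think of $k$ tokens. A token may either \emph{slide} along an edge~\cite{HD05} or \emph{jump} to any free vertex~\cite{KMM12}. The parameterized study of such problems began with Mouawad et al.~\cite{MNRSS17}, and much of the later work asks when sparsity of the input graph leads to fixed-parameter tractable (\FPT) algorithms. We refer to the survey~\cite{survey} for background. Throughout the paper the parameter is $k$.

\paragraph*{Independent set reconfiguration.}
The best understood case is the one where the tokens must form an independent set. On general graphs, both {\sc Token Sliding} and {\sc Token Jumping} are \XL-complete~\cite{BGS21}. {\sc Token Jumping} is \FPT{} on $K_{3,\ell}$-free graphs~\cite{IKO14}, on degenerate and nowhere dense classes~\cite{LMPRS18}, and on $K_{\ell,\ell}$-free graphs~\cite{BMP17}. Improved kernels were recently given in~\cite{BDP26}. {\sc Token Sliding} is \WO-hard on bipartite graphs~\cite{BBDLM21}, and it is \FPT{} on planar graphs and graphs of bounded degree~\cite{galactic}. Bartier, Bousquet, Hanna, Mouawad, and Siebertz~\cite{girth5} showed that it is also \FPT{} on graphs of girth five or more.

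\paragraph*{Other constraints.}
Sparsity does not always help. Sliding dominating sets is \XL-complete on graphs of bounded pathwidth~\cite{tape} (see also~\cite{DV25}), although the jumping variant is \FPT{} there. One would therefore like a criterion that tells, from the constraint alone, whether a problem is tractable on sparse graphs.

Hereditary properties are the classical setting for such criteria. For finding large induced subgraphs, they were classified by Lewis and Yannakakis~\cite{LY80} and by Khot and Raman~\cite{KR02}. Mouawad et al.~\cite{MNRSS17} proved that reconfiguration is \WO-hard on general graphs for many of them, including induced forests and induced bipartite subgraphs. Further properties are studied in~\cite{BKLMOS21,Hanaka20,IO19}. There are also meta-theorems for other structural parameters~\cite{GIKO22} and for deletion sets~\cite{MOSSSTV26}. We are not aware of an earlier classification of hereditary properties on sparse graphs, under either rule.

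\paragraph*{Our results.}
A \emph{block property} is a hereditary property that holds for a graph whenever it holds for all its blocks. A property is \emph{monotone} if it is closed under subgraphs. It is \emph{hom-closed} if every graph with a homomorphism to a member is itself a member. Hom-closed properties are monotone.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a decidable block property that contains $K_2$.
\begin{enumerate}
\item If $\Pi$ is hom-closed, then \PTS{} and \PTJ{} are \FPT{} on $K_{\ell,\ell}$-free graphs, for every $\ell$.
\item If $\Pi$ is monotone but not hom-closed, then \PTJ{} is \FPT{} on $K_{\ell,\ell}$-free graphs, for every $\ell$, and \PTS{} is \XL-complete on graphs of bounded pathwidth.
\item If $\Pi$ is not monotone, then both problems are \XL-complete on graphs of bounded pathwidth.
\end{enumerate}
The bound on the pathwidth depends only on $\Pi$.
\end{theorem}

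The following table gives examples of the three cases.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
The tokens must induce a graph that is & Jumping & Sliding\\
\hline
bipartite, $c$-colorable ($c\ge2$), $K_r$-free ($r\ge3$) & \FPT & \FPT\\
a forest, planar, of treewidth at most $w$ ($w\ge1$) & \FPT & \XL-complete\\
chordal, perfect, distance-hereditary & \XL-complete & \XL-complete\\
\hline
\end{tabular}
\end{center}

Bounded pathwidth and biclique-freeness lie at opposite ends of the usual hierarchy of sparse classes. Hence the same classification holds for bounded treewidth, excluded minors, bounded degeneracy, and nowhere denseness. On planar graphs and on graphs of girth five the hard cases disappear.

\begin{theorem}\label{thm:three}
Let $\Pi$ be a decidable block property that contains $K_2$. Then \PTS{} and \PTJ{} are \FPT{} on $K_{3,\ell}$-free graphs, for every $\ell$.
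\end{theorem}

The only block property that does not contain $K_2$ is being edgeless, for which the problems are {\sc Token Sliding} and {\sc Token Jumping} themselves. Together with~\cite{girth5,galactic,IKO14}, Theorem~\ref{thm:three} thus shows that \emph{every} decidable block property is tractable under both rules on planar graphs and on graphs of girth five or more.

Finally, we consider tokens that must stay at pairwise distance at least $d$. Under jumping this problem is \FPT{} on nowhere dense classes~\cite{Sie18}. We show that under sliding it is \XL-complete on graphs of bounded pathwidth for every $d\ge3$ (Theorem~\ref{thm:distance}).

Our classification has one gap among block properties. We do not settle whether {\sc Token Sliding} for independent sets is \FPT{} on graphs of bounded treewidth, a question asked in~\cite{galactic}. Our sliding algorithm needs two tokens to be allowed on adjacent vertices.

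\paragraph*{Our methods.}
The sliding algorithm parks tokens in \emph{depots}, which are connected sets with a large independent subset. Depots play the role of the black holes of~\cite{galactic} and the safe components of~\cite{girth5}: they absorb every token that comes near. Unlike those works, we never contract or replace a part of the graph. We explore from each of the two given sets and show that, once many vertices have been reached, some token can be parked. When the exploration stops, the remaining tokens are confined to a small set and never interact with the parked ones. This yields normal forms that are easy to compare. The jumping algorithm is an irrelevant vertex argument in the spirit of~\cite{BMP17,LMPRS18}.

For hardness, we let tokens on long paths act as counters that are controlled through their positions modulo three. This device comes from the tape reconfiguration framework of~\cite{tape}. As in~\cite{LY80}, the gadgets are cut out of minimal forbidden subgraphs. The main difficulty is that the tokens forming a gadget could slide into the path they are supposed to control. The closure conditions in Theorem~\ref{thm:main} turn out to determine when this can be prevented.

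It would be interesting to extend the classification to hereditary properties that are not determined by blocks, such as cographs or graphs of bounded degree, and to decide whether sliding at distance $d\ge3$ is \FPT{} on planar graphs.

\section{Preliminaries}

\paragraph*{Graphs.}
All graphs are finite and simple. We write $N(X)$ and $N[X]$ for the open and closed neighborhoods of a vertex or a set $X$, and $G[X]$ for the induced subgraph. A set is \emph{connected} if it induces a connected graph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A graph is \emph{$K_{a,b}$-free} if it has no $K_{a,b}$ as a subgraph, induced or not. We always assume $\ell\ge3$, so $K_{3,\ell}$-free graphs are $K_{\ell,\ell}$-free. Two vertices are \emph{twins} if they have the same open neighborhood; in particular, twins are non-adjacent. The \emph{$r$-fold blow-up} of a graph replaces each vertex by $r$ twins. For a set $C$ we abbreviate $(C\setminus\{u\})\cup\{v\}$ to $C-u+v$.

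\paragraph*{Properties.}
A \emph{property} is an isomorphism-closed class of graphs that contains $K_1$ and the graph with no vertices. It is \emph{hereditary} if it is closed under induced subgraphs. An \emph{obstruction} of a hereditary property $\Pi$ is a graph outside $\Pi$ all of whose proper induced subgraphs are in $\Pi$. Block properties are exactly the hereditary properties whose obstructions are $2$-connected or equal to $K_2$. They are closed under disjoint unions and under gluing two members at one vertex. We call $\Pi$ \emph{twin-closed} if adding a twin of a vertex preserves $\Pi$, and \emph{leaf-closed} if adding a vertex of degree at most one preserves $\Pi$.

\begin{lemma}\label{lem:basic}
Let $\Pi$ be a hereditary property.
\begin{enumerate}
\item $\Pi$ is hom-closed if and only if it is monotone and twin-closed.
\item If $K_2\in\Pi$, and $\Pi$ is hom-closed or a block property, then $\Pi$ is leaf-closed.
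\item If $\Pi$ is not twin-closed, then some obstruction has two twins.
\item If $\Pi$ is not monotone, then some obstruction $O$ has non-adjacent vertices $u,v$ such that $O+uv\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graph has a homomorphism to $H$ exactly when it is a subgraph of a blow-up of $H$, which gives (1).

Statement (2) is immediate for block properties. Suppose that $\Pi$ is hom-closed, and add a vertex $v$ of degree at most one to $H\in\Pi$. If $H$ is edgeless, the new graph maps to $K_2$. Otherwise it maps to $H$. Indeed, if the component of $v$ has at most two vertices, we send it into an edge of $H$. If it has more, we send $v$ to another neighbor of its neighbor.

For (3), take a member of $\Pi$ that leaves $\Pi$ when a twin is added. Every induced obstruction of the new graph contains both twins. For (4), take a member of $\Pi$ that leaves $\Pi$ when an edge $uv$ is deleted. Every induced obstruction $O$ of the new graph contains $u$ and $v$, and $O+uv$ is an induced subgraph of the original member.
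\qed
\end{proof}

\paragraph*{Reconfiguration.}
Fix a hereditary property $\Pi$. A \emph{configuration} of $G$ is a set $C$ with $G[C]\in\Pi$. If $u\in C$, $v\notin C$, and $C-u+v$ is a configuration, then passing from $C$ to $C-u+v$ is a \emph{jump}. It is a \emph{slide} if moreover $uv\in E(G)$. Both kinds of moves are reversible. Two configurations are \emph{equivalent} if a sequence of moves of the kind under consideration joins them. An instance $(G,k,I_s,I_t)$ of \PTS{} or \PTJ{} asks whether two configurations $I_s,I_t$ of size $k$ are equivalent.

The class \XL{} consists of the parameterized problems solvable in deterministic space $f(k)\log n$, for some computable $f$. Our hardness results use fpt-reductions. Since {\sc Token Sliding} is in \XL{} and is \WO-hard, they imply \WO-hardness. For decidable $\Pi$, both of our problems belong to \XL. Indeed, there are at most $n^k$ configurations, a move can be tested in space $g(k)+O(k\log n)$, and undirected reachability is decidable in logarithmic space~\cite{Rei08}.

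\section{Reducing the graph}

We use sparsity only through the following notion. For a set $Q$, let $H(Q)$ be the set of vertices adjacent to every vertex of $Q$. A vertex $z\in Q$ is \emph{generic} for a set $C$ if $z\notin C$ and $N(z)\cap C=H(Q)\cap C$. An \emph{$m$-bundle} is an independent set $Q$ with $|Q|\ge\ell$ that contains at least $m$ generic vertices for every set $C$ of size at most $m$. Note that a bundle satisfies $|H(Q)|<\ell$ if $G$ is $K_{\ell,\ell}$-free, and $|H(Q)|\le2$ if $G$ is $K_{3,\ell}$-free. Let
\[
\nu(m)=\bigl(4m\ell(2m)^{\ell}\bigr)^{2\ell}.
\]

\begin{lemma}\label{lem:bundle}
In a $K_{\ell,\ell}$-free graph, every set of $\nu(m)$ vertices contains an $m$-bundle, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
The graph has no $K_{2\ell}$. Hence the Erd\H{o}s--Szekeres proof of Ramsey's theorem finds, in polynomial time, an independent subset $Q$ of size $4m\ell(2m)^\ell$. As long as some vertex is adjacent to at least $|Q|/(2m)$ vertices of $Q$ but not to all of them, replace $Q$ by the set of its neighbors in $Q$. After $j\le\ell$ rounds we have $|Q|\ge4m\ell$ and $|H(Q)|\ge j$. So the process stops after fewer than $\ell$ rounds.

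Now let $|C|\le m$. At most $m$ vertices of $Q$ lie in $C$, and at most $|Q|/2$ have a neighbor in $C\setminus H(Q)$. The other vertices of $Q$ are generic for $C$, and there are at least $|Q|/2-m\ge m$ of them.
\qed
\end{proof}

\subsection{Jumping}

\begin{lemma}\label{lem:irrelevant}
Let $\Pi$ be monotone, let $Q$ be a $(k+1)$-bundle disjoint from $I_s\cup I_t$, and let $v\in Q$. Then $I_s$ and $I_t$ are equivalent under jumping in $G$ if and only if they are equivalent in $G-v$.
\end{lemma}

\begin{proof}
Consider a sequence of jumps in $G$. For each jump from $C$ to $C'$, choose $z\in Q$ generic for $C\cup C'$, and replace $v$ by $z$ in whichever of $C$ and $C'$ contain it. Every neighbor of $z$ in $C\cup C'$ is a neighbor of $v$. By monotonicity the new sets are configurations, and they differ by one jump. The two versions of a configuration obtained from consecutive jumps are equal or differ by one jump. This gives a sequence in $G-v$. The converse is clear.
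\qed
\end{proof}

\begin{lemma}\label{lem:allyes}
Let $\Pi$ be hereditary and leaf-closed, and let $G$ be $K_{3,\ell}$-free with at least $\nu(k)$ vertices. Then all configurations of size $k$ are equivalent under jumping.
\end{lemma}

\begin{proof}
Let $Q$ be a $k$-bundle and let $C$ be a configuration of size $k$. Move the tokens one at a time to $k$ vertices of $Q$ that are generic for $C$, starting with the tokens on $H(Q)$. After the first jump at most one token is on $H(Q)$. So every set visited consists of a subset of $C$ and vertices of degree at most one, and is a configuration. Finally, all $k$-subsets of the independent set $Q$ are equivalent.
\qed
\end{proof}

Lemmas~\ref{lem:bundle}, \ref{lem:irrelevant}, and~\ref{lem:allyes} give the following.

\begin{corollary}\label{cor:jump}
For fixed $\ell$, \PTJ{} has a kernel with polynomially many vertices on $K_{\ell,\ell}$-free graphs if $\Pi$ is monotone, and on $K_{3,\ell}$-free graphs if $\Pi$ is hereditary and leaf-closed.
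\end{corollary}

\subsection{Depots}

From now until the end of Section~\ref{sec:algorithm}, all moves are slides and all configurations have at most $k$ tokens. We assume one of the following.
\begin{itemize}
\item[(A)] $\Pi$ is hom-closed and contains $K_2$, and $G$ is $K_{\ell,\ell}$-free.
\item[(B)] $\Pi$ is hereditary and leaf-closed, and $G$ is $K_{3,\ell}$-free.
\end{itemize}
In both cases $\Pi$ is hereditary and leaf-closed, and $G$ is $K_{\ell,\ell}$-free. We set
\[
q=\nu(k)+k+\ell,\qquad \Delta=\nu(q),\qquad M=k\Delta+kq\Delta^3 .
\]
For fixed $\ell$, these numbers are polynomial in $k$.

\begin{lemma}\label{lem:route}
Let $K$ be a connected set, let $Q\subseteq K$ be independent, and let $R$ be a configuration anticomplete to $K$. If $F,F'\subseteq Q$ have the same size, then $R\cup F$ and $R\cup F'$ are equivalent.
\end{lemma}

\begin{proof}
It suffices to treat $F'=F-u+z$. Take a path from $u$ to $z$ in $G[K]$, and let $u=u_1,\dots,u_r$ be the vertices of $F$ on it, in order. Slide the token on $u_r$ along the path to $z$, then the token on $u_{r-1}$ to $u_r$, and so on. At any time, at most one token in $K$ is outside $Q$. So the tokens in $K$ induce a forest anticomplete to $R$, and we have a configuration because $\Pi$ is leaf-closed.
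\qed
\end{proof}

\begin{definition}
A \emph{depot} is a connected set $Z$ together with an independent set $Q_Z\subseteq Z$ of size at least $q$. A \emph{parked configuration} is a triple $(L,F,\D)$, where $\D$ is a family of pairwise anticomplete depots, $L$ is a configuration anticomplete to every depot of $\D$, and $F\subseteq\bigcup_{Z\in\D}Q_Z$.
\end{definition}

The vertices of $F$ are isolated in $G[L\cup F]$, so $L\cup F$ is a configuration. We write $N[\D]$ for the closed neighborhood of the union of the depots. The next lemma says that the first token to approach a depot can be parked in it.

\begin{lemma}\label{lem:absorb}
Let $(L,F,\D)$ be parked. Let $L=L_0,\dots,L_r$ be a sequence of slides in which only $L_r$ meets $N[\D]$, and let $v$ be the destination of the last slide. Then $L\cup F$ is equivalent to $(L_r\setminus\{v\})\cup F'$ for some parked configuration $(L_r\setminus\{v\},F',\D)$ with $|F'|=|F|+1$.
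\end{lemma}

\begin{proof}
The first $r-1$ slides can be performed with $F$ in place, because the tokens of $F$ stay isolated. The vertex $v$ has a neighbor in $L_{r-1}$, so it is in no depot. Hence it has a neighbor in some $Z\in\D$. Let $P$ be a shortest path from $v$ to $Q_Z$ in $G[Z\cup\{v\}]$, and let $z$ be its last vertex. Since $|F|<k\le|Q_Z|$, Lemma~\ref{lem:route} lets us rearrange the tokens on $Q_Z$ so that $z$ is free.

Now perform the last slide, and continue along $P$ to $z$. The inner vertices of $P$ are outside $Q_Z$ and hence free. At every step, the moving token together with $L_r\setminus\{v\}$ is a configuration: it is $L_r$ at first, and afterwards the moving token has no neighbor in $L_r\setminus\{v\}$. Each parked token has degree at most one, since only the moving token can be adjacent to it. So all sets visited are configurations.
\qed
\end{proof}

\subsection{Creating a depot}

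The following lemma is the only step of the sliding algorithm that distinguishes between (A) and (B).

\begin{lemma}\label{lem:create}
Let $L$ be a configuration and let $U\supseteq L$ be a set of $M$ vertices. Suppose that every vertex of $U$ belongs to a configuration equivalent to $L$ in $G[U]$. Then $L$ is equivalent in $G[U]$ to $L'\cup F'$ for some parked configuration $(L',F',\{Z\})$ with $Z\subseteq U$ and $F'\ne\emptyset$.
\end{lemma}

\begin{proof}
We work in $G[U]$, and call a configuration \emph{reachable} if it is equivalent to $L$.

Suppose first that all degrees are less than $\Delta$. Every component of $G[U]$ meets $L$. The set $N[L]$ has at most $k\Delta$ vertices, and at most $k\Delta^2$ edges leave it. So $G[U]-N[L]$ has at most $k\Delta^2$ components, and one of them, $Z$, has at least $q\Delta$ vertices. It contains an independent set of size $q$ and is therefore a depot anticomplete to $L$. Some reachable configuration meets $Z$. We apply Lemma~\ref{lem:absorb} to $(L,\emptyset,\{Z\})$ and a sequence leading there, stopped when it first meets $N[Z]$.

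Suppose now that a vertex $x$ has at least $\Delta$ neighbors. By Lemma~\ref{lem:bundle} there is a $q$-bundle $Q\subseteq N(x)$. Let $H=H(Q)$, so that $x\in H$. We claim that some reachable configuration has exactly one vertex in $H$.

Under (B), take a reachable configuration $C$ containing $x$. It has one or two vertices in $H$. If it has two, slide the token on $x$ to a vertex of $Q$ that is generic for $C$. There the token has degree one, so the slide is valid.

Under (A), take $y\in Q$ and a reachable configuration $C$ containing $y$. If $C\cap H=\emptyset$, follow a sequence from $C$ to a configuration containing $x$, and stop when a token first enters $H$. Otherwise, let $Q'\subseteq Q$ be the set of vertices generic for $C$. Sending all of $Q'$ to $y$ and fixing $C$ is a homomorphism from $G[C\cup Q']$ to $G[C]$. Hence every subset of $C\cup Q'$ is a configuration. We can thus slide all but one of the tokens on $C\cap H$ to distinct vertices of $Q'$. This proves the claim.

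Let $C$ be reachable with $C\cap H=\{h\}$. Let $Q_Z$ consist of $q$ vertices of $Q$ that are generic for $C$, and let $Z=Q_Z\cup\{h\}$. This is a depot, and $h$ is the only vertex of $C$ with neighbors in $Q_Z$. Slide the token on $h$ to $Q_Z$. Then, for each $w\in C\cap N(h)$ in turn, slide the token on $w$ to $h$ and on to a free vertex of $Q_Z$. Every set visited consists of a subset of $C$ and vertices of degree at most one, so it is a configuration. The remaining tokens form $L'=C\setminus N[h]$, which is anticomplete to $Z$.
\qed
\end{proof}

\subsection{Separating the parked tokens}

For a configuration $C$, let $W(C)$ be the union of all configurations equivalent to $C$. In particular, $W(L)$ describes where the tokens of $L$ can go when no other tokens are present.

\begin{definition}
A parked configuration $(L,F,\D)$ is \emph{normal} if $|W(L)|<M$ and $W(L)\cap N[\D]=\emptyset$.
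\end{definition}

\begin{lemma}\label{lem:separate}
Let $(L,F,\D)$ be normal, and let $K$ be the union of the components of $G-N[W(L)]$ that meet $F$. Then $W(L\cup F)=W(L)\cup K$.
\end{lemma}

\begin{proof}
Every sequence of slides from $L$ can be performed with $F$ in place. To reach $v\in K$, slide a token along a shortest path from $F$ to $v$ in $G[K]$. During this the tokens in $K$ induce a forest anticomplete to $L$. Hence $W(L)\cup K\subseteq W(L\cup F)$.

For the converse, we show by induction that every configuration reached from $L\cup F$ has the form $L'\cup F'$, where $L'$ is equivalent to $L$ and $F'\subseteq K$. By heredity, a slide of a token of $L'$ is also a valid slide in the absence of $F'$. So consider a slide from $u\in F'$ to a vertex $w$. If $w\notin N[W(L)]$, then $w\in K$, as required. Suppose that $w\in N[W(L)]$. We show that $w\in W(L)$, which contradicts $u\notin N[W(L)]$.

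The set $L'\cup\{w\}$ is a configuration and $w\notin L'$. If $w$ has a neighbor $c\in L'$, then $L'-c+w$ is obtained from $L'$ by a slide, so $w\in W(L)$. Otherwise $L'$ avoids $N[w]$. Since $w\in N[W(L)]$, some sequence of slides from $L'$ meets $N[w]$. At the first such moment exactly one token is in $N[w]$, and it is on a neighbor of $w$. This token can slide to $w$, where it is isolated. Again $w\in W(L)$.
\qed
\end{proof}

\begin{lemma}\label{lem:compare}
Let $J_s$ and $J_t$ be the token sets of two normal parked configurations. They are equivalent if and only if the following conditions hold.
\begin{enumerate}
\item $W(J_s)=W(J_t)$. Denote this set by $W$.
\item Every component of $G[W]$ contains equally many vertices of $J_s$ and of $J_t$.
\item $J_s\cap X$ and $J_t\cap X$ are equivalent in $G[X]$, where $X$ is the union of the components of $G[W]$ with fewer than $M$ vertices.
\end{enumerate}
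\end{lemma}

\begin{proof}
The conditions are necessary, because no token ever leaves its component of $G[W]$ and $\Pi$ is hereditary.

Assume that they hold, and let $K$ be a component of $G[W]$ with at least $M$ vertices. Let $(L,F,\D)$ be the parked configuration of $J_s$. By Lemma~\ref{lem:separate} and $|W(L)|<M$, the set $K$ is a component of $G-N[W(L)]$ that meets $F$. So it contains at least one depot of $\D$. The union $Q_s$ of the sets $Q_Z$ over the depots $Z\in\D$ inside $K$ is independent, has size at least $q$, and contains $J_s\cap K$. Define $Q_t\subseteq K$ in the same way for $J_t$.

In particular, all tokens outside $X$ are isolated, and we can perform the sequence of condition~3 in their presence. It remains to move $J_s\cap K$ to $J_t\cap K$ for each large component $K$ in turn. Take a $k$-bundle $Q\subseteq Q_s$. Since $|H(Q)|<\ell$, we can choose a set $B$ of $k$ vertices in $Q_t\setminus H(Q)$. Let $A$ consist of $k$ vertices of $Q$ that are generic for $B$. Then $A\cup B$ is independent. Applying Lemma~\ref{lem:route} to $Q_s$, then to $A\cup B$, and then to $Q_t$ moves the tokens into $A$, then into $B$, and then onto $J_t\cap K$.
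\qed
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Outline}

We are given an instance $(G,k,I_s,I_t)$ of \PTS{} that satisfies (A) or (B), with $\Pi$ decidable.

\begin{enumerate}
\item For each $I\in\{I_s,I_t\}$, start with $(L,F,\D)=(I,\emptyset,\emptyset)$ and $U=L$, and repeat the following.
\begin{enumerate}
\item List all configurations equivalent to $L$ in $G[U]$.
\item If $|U|=M$, apply Lemma~\ref{lem:create}. Replace $(L,F,\D)$ by $(L',F\cup F',\D\cup\{Z\})$, reset $U$ to $L'$, and return to (a).
\item Look for a slide from a listed configuration to a vertex $v\notin U$. If there is none, output $(L,F,\D)$ and $U$, and leave the loop.
\item If $v\in N[\D]$, update $(L,F,\D)$ by Lemma~\ref{lem:absorb} and reset $U$ to the new set $L$. Otherwise add $v$ to $U$.
\end{enumerate}
\item Let $J_s$ and $J_t$ be the token sets of the two outputs. Compute $W(J_s)$ and $W(J_t)$ by Lemma~\ref{lem:separate}.
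\item Test the conditions of Lemma~\ref{lem:compare}, using exhaustive search for the third.
\end{enumerate}

\subsection{Analysis}

\paragraph*{Correctness.}
Step~1 maintains the following invariants.
\begin{itemize}
\item $(L,F,\D)$ is parked, and $L\cup F$ is equivalent to $I$.
\item $U\cap N[\D]=\emptyset$.
\item Every vertex of $U$ lies in a configuration equivalent to $L$ in $G[U]$.
\end{itemize}
The last invariant is the hypothesis of Lemma~\ref{lem:create}. The second shows that the slides of that lemma remain valid in the presence of $F$, and that $Z$ and $L'$ are anticomplete to the old depots. It also shows that the sequence used in step~(d) meets $N[\D]$ only at its end.

When the loop stops, $U=W(L)$ and $|U|<M$, so the output is normal. Lemma~\ref{lem:compare} then gives the correct answer.

\paragraph*{Complexity.}
Each reset of $U$ decreases $|L|$, so the loop runs $O(kM)$ times. Each iteration handles at most $M^k$ configurations. Given their list, the proofs of Lemmas~\ref{lem:absorb} and~\ref{lem:create} are constructive. In step~3, every component of $G[W]$ contains a token, so $|X|\le kM$ and there are at most $(kM)^k$ configurations to consider. For fixed $\ell$, the algorithm therefore runs in time $2^{O(k\log k)}n^{O(1)}$, where a test of $\Pi$ on a graph with at most $k$ vertices counts as one step. We have proved the following.

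\begin{theorem}\label{thm:slide}
Let $\Pi$ be a decidable property. Then \PTS{} is \FPT{} on $K_{\ell,\ell}$-free graphs if $\Pi$ is hom-closed and contains $K_2$, and on $K_{3,\ell}$-free graphs if $\Pi$ is hereditary and leaf-closed.
\end{theorem}

Together with Lemma~\ref{lem:basic} and Corollary~\ref{cor:jump}, this proves Theorem~\ref{thm:three} and the positive statements of Theorem~\ref{thm:main}.

\section{Hardness}

\subsection{Track systems}

A \emph{track system} consists of disjoint graphs $T_1,\dots,T_m$, called \emph{tracks}, and a list of \emph{conflicts}. A conflict is a pair of sets $A\subseteq V(T_i)$ and $B\subseteq V(T_j)$ with $0<|i-j|\le2$. A \emph{position} places one token on each track. It is \emph{legal} if there is no conflict both of whose sets contain a token. A \emph{move} slides one token along an edge of its track, from one legal position to another. The system is \emph{$c$-narrow} if every track is a path or has at most $c$ vertices, and every track takes part in at most $c$ conflicts.

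\begin{lemma}\label{lem:tracks}
There is a constant $c$ such that deciding whether two legal positions of a $c$-narrow track system are joined by moves is \XL-hard, parameterized by the number of tracks.
\end{lemma}

\begin{proof}
Fix an \XL-complete problem~\cite{BGS21} and a deterministic Turing machine deciding it. On an input $x$ of length $n$ with parameter $\kappa$, the machine has a read-only input tape and a work tape of $f(\kappa)\lceil\log n\rceil$ bits. We may assume that it erases its work tape and resets its heads before accepting.

\smallskip\noindent\emph{A register machine.}
Consider a machine with a finite control and a row of $p$ registers, each holding a value in $\{0,\dots,4n\}$. A head scans one register. The \emph{label} of a value $v$ records $v\bmod3$, whether $v=0$, and the $v$-th symbol of $x$, or a blank if there is none. A step is determined by the state and the label of the scanned value. It changes the state, and it either adds $\pm1$ to the scanned register or moves the head by one place. A step that would leave the range of values or the row is undefined.

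One fixed machine of this kind simulates our Turing machine with $p=4f(\kappa)$, by the standard encoding of stacks as counters~\cite{Min67}. Cut the work tape into blocks of $\lceil\log n\rceil$ bits, and give each block four consecutive registers. Two of them hold the parts of the block on either side of the work head, as binary stacks with a leading~$1$. The third is scratch space for doubling and halving. The fourth holds the position of the input head while the work head is in this block, so that the current input symbol is part of its label. When the work head leaves the block, this position is transferred one unit at a time.

The initial and the accepting configuration of the register machine are known in advance. Every configuration has at most one successor, and the accepting one has none. Hence $x$ is accepted if and only if these two configurations are connected when steps may be used in both directions (compare~\cite{LP82}).

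\smallskip\noindent\emph{The tracks.}
Register $i$ gets a \emph{value track} $V_i$, which is the path $0,1,\dots,4n$, and a \emph{control track} $C_i$. The tracks are ordered $C_1,V_1,C_2,V_2,\dots$. We write $\delta\in\{\triangleleft,\triangleright\}$ for a direction and $\bar\delta$ for its opposite. For all labels $a$, states $\sigma$, and directions $\delta$, the track $C_i$ has the following vertices.
\begin{itemize}
\item An \emph{active} vertex $[\sigma,a]$, and an \emph{idle} vertex $[\delta,a]$ whose arrow points towards the head.
\item If the step for $(\sigma,a)$ adds $\varepsilon=\pm1$ and enters $\sigma'$: for every label $a'$ whose residue is that of $a$ plus $\varepsilon$, a vertex $[\sigma,a,a']$ adjacent to $[\sigma,a]$ and $[\sigma',a']$.
\item If the step for $(\sigma,a)$ moves in direction $\delta$ and enters $\sigma'$: a \emph{sender} adjacent to $[\sigma,a]$ and $[\delta,a]$, with \emph{message} $(\sigma',\delta)$.
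\item A \emph{receiver} adjacent to $[\sigma,a]$ and $[\bar\delta,a]$, with message $(\sigma,\delta)$.
\end{itemize}
The vertex $[\sigma,a,a']$ \emph{allows} the labels $a$ and $a'$, and every other vertex above allows only $a$. Each vertex of $C_i$ is in conflict with the set of values in $V_i$ whose label it does not allow.

Each control vertex shows a \emph{signal} on its left and on its right. The idle vertex $[\delta,a]$ shows $\star$ on side $\delta$. A sender with direction $\delta$ shows its message on side $\delta$, and a receiver with direction $\delta$ shows its message on side $\bar\delta$. All other signals are $0$. A vertex of $C_i$ and a vertex of $C_{i+1}$ are in conflict unless exactly one of their two facing signals is $\star$, or the two signals are the same message. We delete from $C_1$ and $C_p$ the vertices that show a non-zero signal at the end of the row. The system has $2p$ tracks and is $c$-narrow for an absolute constant $c$.

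\smallskip\noindent\emph{Correctness.}
Consider a legal position. A control token that shows $0$ on its right forces all later control tokens to be idle with arrow $\triangleleft$. Take the first control token that is not idle with arrow $\triangleright$. It cannot show $\star$ on its left, so it is not idle. On its right it shows $0$ or a message. In the latter case the next token shows $\star$ or the same message on its left, and $0$ on its right. Thus the control tokens read
\[
\triangleright\cdots\triangleright\; Y\;\triangleleft\cdots\triangleleft,
\]
where $Y$ is one non-idle vertex, or a sender and a receiver with the same message.

We associate a machine configuration with the position. The register values are given by the value tracks. If $Y=[\sigma,a]$, the head is at $Y$ in state $\sigma$. If $Y=[\sigma,a,a']$, the head is at $Y$, and the state is $\sigma$ or $\sigma'$ according as the value has label $a$ or $a'$. If $Y$ carries a message $(\sigma',\delta)$, the state is $\sigma'$. The head is then at the receiver or, equivalently, next to the sender in direction $\delta$.

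Consecutive values have different labels. So a value token can move only while its control token is on a vertex $[\sigma,a,a']$, and by the residues such a move performs or undoes the step for $(\sigma,a)$. A move between an active vertex and a sender also performs or undoes a step. A sender or receiver can become idle, or arise from an idle vertex, only while its partner is present. These moves, and all the remaining ones, do not change the associated configuration.

Conversely, represent each machine configuration by the position in which $Y$ is active. An arithmetic step is simulated by three moves through $[\sigma,a,a']$. A step of the head is simulated by four moves: the active token becomes a sender, its neighbor becomes a receiver, the sender becomes idle, and the receiver becomes active. Hence the positions representing the initial and accepting configurations are joined by moves if and only if $x$ is accepted.
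\qed
\end{proof}

\subsection{From tracks to properties}

Let $\Pi$ be a block property that is not hom-closed. By Lemma~\ref{lem:basic}, we are in one of two cases.
\begin{itemize}
\item[(M)] $\Pi$ is monotone and not twin-closed.
\item[(N)] $\Pi$ is not monotone. We fix an obstruction $O$ with non-adjacent vertices $u,v$ such that $O+uv\in\Pi$.
\end{itemize}
In both cases some obstruction has two non-adjacent vertices. Every obstruction has an edge. Given a $c$-narrow track system, we build a graph $G$ whose vertices are \emph{cells} and \emph{guards}. The cells are partitioned into \emph{lanes}.

\paragraph*{Lanes.}
In case (M), each track is a lane, called its \emph{main} lane.

In case (N), let $r=2$ if $\Pi$ is twin-closed, and let $r=1$ otherwise. A \emph{link} of a track $T$ is an edge, viewed as a set of two vertices, or the singleton of an isolated vertex. For each track $T$ we create $r$ \emph{vertex lanes}, which are copies of $T$. The first of them is the \emph{main} lane. We also create $r$ \emph{link lanes}, which are copies of the intersection graph of the links of $T$. Every copy of a vertex is joined to every copy of each link that contains it. Finally, we add for $T$ an $r$-fold blow-up of $O-u-v$, whose vertices are the \emph{coupling guards} of $T$. The copies of the neighbors of $u$ are joined to all cells of the vertex lanes of $T$. The copies of the neighbors of $v$ are joined to all cells of its link lanes.

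\paragraph*{Gadgets.}
Let $x,y$ be vertices of an obstruction $O'$, and let $X,Y$ be sets of cells. A \emph{gadget} for these data is a new copy of $O'-x-y$, consisting of guards. Every cell of $X$ is joined to the neighbors of $x$ in this copy, and every cell of $Y$ to the neighbors of $y$. We add the following gadgets.
\begin{itemize}
\item[(a)] Properly color each lane with at most $2c+1$ colors. For every two color classes $X,Y$ of a lane, add two gadgets in which $x$ and $y$ are adjacent.
\item[(b)] If $\Pi$ is not twin-closed, add for every lane two gadgets in which $x$ and $y$ are twins and $X=Y$ is the whole lane.
\item[(c)] For every conflict, add one gadget in which $x$ and $y$ are non-adjacent and $X,Y$ are the two sets of the conflict, taken in the main lanes.
\end{itemize}

A set is \emph{regular} if it consists of all guards and one cell of each lane. A regular set is \emph{sound} if its cells in the main lanes form a legal position and, in case (N), each of its cells in a vertex lane is adjacent to each of its cells in a link lane of the same track.

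\begin{lemma}\label{lem:sound}
A regular set is a configuration if and only if it is sound.
\end{lemma}

\begin{proof}
Suppose that the set is not sound. Two tokens that violate a conflict are non-adjacent, and with the gadget of that conflict they induce an obstruction. Non-adjacent tokens in a vertex lane and a link lane of the same track induce $O$ together with one copy of each coupling guard.

Suppose that the set is sound. In case (M), each track contributes a single vertex. In case (N), the cells and coupling guards of a track induce the $r$-fold blow-up of $O+uv$, which is in $\Pi$ by the choice of $r$. There are no edges between these parts for different tracks. For each gadget, at most one token lies in $X\cup Y$. The gadget together with this token, if any, induces a proper induced subgraph of an obstruction. So the whole graph arises from members of $\Pi$ by disjoint unions and by gluing at single vertices, and it belongs to $\Pi$.
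\qed
\end{proof}

\begin{lemma}\label{lem:frozen}
Every jump from a regular configuration leads to a regular configuration.
\end{lemma}

\begin{proof}
All guards are occupied, so the destination is a cell $z$ of some lane $\Lambda$. Suppose that the jumping token comes from outside $\Lambda$, and let $z_0$ be the token that was already in $\Lambda$. Only one vertex has been vacated, so in each pair of identical gadgets one is still fully occupied.

If $z$ and $z_0$ are adjacent, they have different colors, and they induce an obstruction with a gadget of type (a). If they are non-adjacent and $\Pi$ is not twin-closed, they induce an obstruction with a gadget of type (b).

Otherwise we are in case (N) with $r=2$. The track of $\Lambda$ has two lanes of the other kind, and one of them still has its token $w$. By soundness, $w$ is adjacent to $z_0$. Any two neighbors of $w$ in $\Lambda$ are adjacent, since they are the ends of an edge or two links through a common vertex. Hence $w$ is not adjacent to $z$. At least one copy of each coupling guard is still occupied, and these copies induce $O$ together with $z$ and $w$.

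In all cases the new set is not a configuration, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\Pi$ be a block property. If $\Pi$ is not hom-closed, then \PTS{} is \XL-hard on graphs of bounded pathwidth. If $\Pi$ is not monotone, then so is \PTJ.
\end{theorem}

\begin{proof}
We reduce from the problem of Lemma~\ref{lem:tracks}. Let $I_s$ and $I_t$ be sound regular sets that represent the two given positions. In case (N), we put both vertex tokens of a track, if there are two, on copies of the same vertex. By Lemmas~\ref{lem:sound} and~\ref{lem:frozen}, every configuration reached from $I_s$ is regular and sound.

In case (M), the slides between such configurations are exactly the moves of the track system.

In case (N), suppose that a token jumps from $a$ to $a'$ in a main lane. Both vertices belong to a link occupied by a token, so $aa'$ is an edge of the track. Thus every sequence of jumps, and in particular every sequence of slides, gives a sequence of moves. Conversely, a move from $a$ to $a'$ can be simulated by slides. First slide the link tokens to $\{a,a'\}$, and then slide the vertex tokens to $a'$. At the end, slide the link tokens to their places in $I_t$. All sets visited are sound. So the reduction is correct under both rules.

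There are boundedly many lanes and guards per track, so the number of tokens is linear in the number of tracks. Each track is a path or has bounded size, so its lanes together induce a graph of bounded pathwidth. Concatenate path decompositions of these graphs in the order of the tracks. The guards of a gadget or coupling are attached only to tracks $T_i,\dots,T_j$ with $j-i\le2$, and we add them to all bags of these tracks. The result is a path decomposition of $G$ whose width depends only on $\Pi$.
\qed
\end{proof}

Both problems lie in \XL{} when $\Pi$ is decidable, so this completes the proof of Theorem~\ref{thm:main}.

\subsection{Tokens at a distance}

In {\sc Distance-$d$ Token Sliding}, the tokens slide along edges and must stay at pairwise distance at least $d$ in $G$. The case $d=2$ is {\sc Token Sliding}.

\begin{theorem}\label{thm:distance}
For every $d\ge3$, {\sc Distance-$d$ Token Sliding} is \XL-complete on graphs of bounded pathwidth, where the bound depends only on $d$.
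\end{theorem}

\begin{proof}
Membership follows from~\cite{Rei08} as before. For hardness, write $d-1=2a+\varepsilon$ with $a\ge1$ and $\varepsilon\in\{0,1\}$. Start with the tracks of a $c$-narrow system. For each conflict $(A,B)$ add \emph{hubs} $h_A$ and $h_B$, which are equal if $\varepsilon=0$ and adjacent if $\varepsilon=1$. Join every vertex of $A$ to $h_A$, and every vertex of $B$ to $h_B$, by a new path of length $a$. Two vertices of different tracks are now at distance $d-1$ if they lie in the two sets of a conflict, and at distance at least $d$ otherwise.

To each hub attach a pendant path of length $d-a\ge2$ that ends in a guard $g$. To the neighbor of $g$ attach a pendant path of length $d-1$ that ends in a second guard $g'$. Place tokens on all guards. Every guard is at distance at least $d$ from the tracks and from the other guards.

Moving $g$ or $g'$ would bring these two tokens to distance $d-1$, so no guard ever moves. A track token cannot leave its track, since it would come within distance $a-1$ of a hub and hence within distance $d-1$ of a guard. The valid slides are therefore exactly the moves of the track system. There are boundedly many guards per track, and the pathwidth is bounded as in the proof of Theorem~\ref{thm:hard}.
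\qed
\end{proof}

\end{document}
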